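\documentclass{amsart}

\newcommand\defn[1]{{\bf #1}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Descending chains of $K$-inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that the $K$-order on projective klt pairs with DCC
  coefficients satisfies the descending chain condition in dimension
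  three, and in every dimension for pairs $(X,B)$ such that $K_X+B$ or
  $-(K_X+B)$ is big. A canonical variety of general type has only
  finitely many birational models below it. As an application, we
  prove Kawamata's conjecture on the finiteness of Fourier--Mukai
  partners for varieties with big canonical or anticanonical divisor.
\end{abstract}
\maketitle

Consider a chain of birational maps
$$(X_0,B_0)\dra (X_1,B_1)\dra (X_2,B_2)\dra \dots$$
in which
\begin{enumerate}
\item every $(X_i,B_i)$ is a complex projective klt pair of dimension $n$,
\item the coefficients of the $B_i$ belong to a fixed set satisfying
  the descending chain condition (DCC),
\item every map is a strict $K$-inequality: on a common resolution,
  the pullback of $K_{X_i}+B_i$ exceeds that of $K_{X_{i+1}}+B_{i+1}$
  by a nonzero effective divisor.
\end{enumerate}

Must the chain be finite? Flips satisfy (3), so this question contains
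the termination conjecture. It asks for more, since two consecutive
varieties are not assumed to have a common contraction, and an
arbitrary crepant map may be absorbed into any step. We show that the
answer is yes in two cases (Theorem~\ref{thm:dcc}):
\begin{enumerate}
\item[(a)] $n$ is arbitrary, and $K_{X_i}+B_i$ or $-(K_{X_i}+B_i)$ is
  big for each $i$;
\item[(b)] $n=3$.
\end{enumerate}
For $n\ge4$ without bigness we do not settle the question.

In case (a) we obtain finiteness of models as well. Only finitely many
models lie below a canonical variety of general type, and the
$K$-equivalence class of a klt pair with $\pm(K_X+B)$ big is finite
(Corollaries~\ref{cor:gt} and~\ref{cor:class}). It follows that a
smooth projective variety with $\pm K_X$ big has finitely many
Fourier--Mukai partners (Theorem~\ref{thm:FM}). Kawamata conjectured
this for all smooth projective varieties \cite{Ka02}. Lesieutre's
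counterexample \cite{Les} shows that some hypothesis is needed.

The $K$-order was studied by Wang \cite{Wang} and Kawamata
\cite{Ka02,Ka17}. For smooth varieties without boundary our question
is easy, because the Betti numbers decrease lexicographically, by
motivic integration. The search for monotone invariants of singular
varieties is discussed in \cite{BG}. The derived category is not one:
it need not shrink along a $K$-inequality, even between smooth
threefolds \cite{ZZ}.

The closest earlier results concern minimal model programs. Minimal
models of a pair of general type are finite in number by \cite{BCHM}.
Hashizume \cite{Has} proved that every program terminates when $B$ or
$K_X+B$ is big, and that finitely many models arise from such
programs; see also \cite{HLZ,Amp}. Termination is classical in
dimension three and was recently proved for rational boundaries in
dimension four \cite{OAI}. Our theorems apply to arbitrary
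$K$-inequalities, whether or not they come from a program.

Section~\ref{sec:prelim} fixes the notation and states the results
that we quote. The main ones are the index bounds of Han--Qi--Zhuang
and Han--Liu--Zhuang, and Landi's bound on minimal log discrepancies.

Section~\ref{sec:separating} contains the argument for (a). We find
finitely many hyperplanes in the N\'eron--Severi space that separate
the ample classes of the models from one another.

Section~\ref{sec:counting} deals with threefolds. We show that a
strict $K$-inequality which is an isomorphism in codimension one
changes every log discrepancy over the generic point of some curve.
The weighted difficulty of Alexeev--Hacon--Kawamata \cite{AHK} detects
such a change. The chain condition is deduced in
Section~\ref{sec:chains}, and the finiteness statements in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

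Our general reference is \cite{KM}. Fix a function field of
transcendence degree $n$ over $\bC$. A \defn{model} is a normal
projective variety with this function field. Two models are equal if
the birational map between them is an isomorphism. All canonical
divisors are defined by one rational $n$-form. The map $X\dra X'$ is a
\defn{birational contraction} if its inverse contracts no divisor.

By a \defn{valuation} we mean a divisorial valuation with value group
$\bZ$, and we identify prime divisors with their valuations. For an
$\bR$-Cartier divisor $D$ we write $v(D)$ for the coefficient of $v$
in the pullback of $D$. If $D\ge0$ then $v(D)\ge0$, with strict
inequality exactly when the center of $v$ lies in $\Supp D$.

A \defn{pair} $(X,B)$ is a model with an $\bR$-divisor $B\ge0$ such
that $K_X+B$ is $\bR$-Cartier. The \defn{log discrepancy} of $v$ is
denoted by $A(v,X,B)$. We write
$$(X,B)\ge(X',B')\quad\text{if}\quad A(v,X,B)\le A(v,X',B')
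\ \text{ for all } v.$$
Equivalently, the pullback of $K_X+B$ to a common resolution is at
least that of $K_{X'}+B'$. This is the \defn{$K$-order}. The pairs are
\defn{$K$-equivalent} if equality holds for all $v$, and otherwise we
write $(X,B)>(X',B')$.

\begin{lemma}\label{lem:basic}
  Let $(X,B)$ be klt. Then only finitely many values of $A(v,X,B)$ lie
  in any bounded interval. For every $\bR$-Cartier divisor $D$ there
  is a constant $C$ with $v(D)\le C\cdot A(v,X,B)$ for all $v$.
\end{lemma}
\begin{proof}
  Take a log resolution $U$ of $X$, $B$ and $D$, and let $\sum F_l$ be
  the reduced sum of the exceptional divisors and of the transforms of
  the components of $B$ and $D$. Then
  $$A(v,X,B)=A\big(v,U,\textstyle\sum F_l\big)+\sum A(F_l,X,B)\,v(F_l).$$
  The first term and the $v(F_l)$ are nonnegative integers, and
  $A(F_l,X,B)>0$. Both claims follow.
\end{proof}

For a klt pair put
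$$\cP(X,B)=\{v \mid A(v,X,B)\le1\}.$$
This set consists of the prime divisors on $X$ and of finitely many
exceptional ones. By \cite[Cor.~1.4.3]{BCHM}, any subset of the latter
is the set of exceptional divisors of a projective birational morphism
$Y\to X$ with $Y$ $\bQ$-factorial. The crepant pullback $(Y,B_Y)$ is a
klt pair. The empty subset gives a small \defn{$\bQ$-factorialization}.
The full subset gives a \defn{terminalization}, whose prime divisors
are exactly the elements of $\cP(X,B)$.

If $(X,B)\ge(X',B')$ then $\cP(X,B)\supset\cP(X',B')$. Hence the map
$Y\dra Y'$ between terminalizations is a birational contraction, and
\begin{equation}\label{eq:rho}
  \rho(Y)-\rho(Y')=\#\big(\cP(X,B)\setminus\cP(X',B')\big).
\end{equation}

\begin{lemma}\label{lem:reduction}
  Let $(X_0,B_0)>(X_1,B_1)>\dots$ be an infinite chain of klt pairs
  with coefficients in a DCC set. After passing to a subsequence and
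  replacing each pair by a $K$-equivalent one, we may assume that
  \begin{enumerate}
  \item the set $\cP=\cP(X_i,B_i)$ does not depend on $i$;
  \item the $X_i$ are $\bQ$-factorial and isomorphic in codimension
    one, and the $B_i$ are birational transforms of one another.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:rho}, (1) holds after discarding finitely many terms.
  Replace $X_i$ by a $\bQ$-factorial model that extracts exactly the
  exceptional divisors of log discrepancy~$1$. This creates no new
  boundary components.

  The set $T=\{v\mid A(v,X_0,B_0)<1\}$ is finite. It contains the
  components of $B_i$, and the elements of $\cP$ that are not divisors
  on $X_i$. Along a subsequence, the same elements of $T$ are divisors
  on every $X_i$. The coefficient of each of them in $B_i$ is
  nonincreasing in $i$, so it is eventually constant.
\end{proof}

We will use the following three results.

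\begin{theorem}[Landi, {\cite[Cor.~1.4]{Lan}}]\label{thm:landi}
  Every closed point of an $n$-dimensional klt pair $(X,B)$ is the
  center of a valuation $v$ with $A(v,X,B)\le n$.
\end{theorem}

\begin{theorem}[Han--Qi--Zhuang, {\cite[Thm.~3.2]{HQZ}}, in the form of
  {\cite[Thm.~2.3]{HLZ}}]\label{thm:hqz}
  Let $(X,B)$ be klt with $B$ big. There is an integer $r>0$ with the
  following property. If $\varphi:X\dra X'$ is a birational
  contraction and $(X',\varphi_*B)$ is a pair with
  $(X,B)\ge(X',\varphi_*B)$, then $rD$ is Cartier for every
  $\bQ$-Cartier Weil divisor $D$ on $X'$.
\end{theorem}

\begin{theorem}[Han--Liu--Zhuang, {\cite[Lemmas 2.11 and 3.3]{HLZ}}]
  \label{thm:hlz}
  Fix a finite set $I\subset[0,1)$, a number $\epsilon>0$ and an
  integer $e$. Consider all three-dimensional klt pairs with
  coefficients in $I$ that have no log discrepancy in
  $(0,\epsilon)\cup(1,1+\epsilon)$, and at most $e$ exceptional
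  divisors of log discrepancy $\le1$. The log discrepancies of all
  these pairs take only finitely many values in $[0,2]$.
\end{theorem}

The first of the two lemmas quoted here bounds the Cartier indices,
following \cite{FA,Sh96}. The second derives the finiteness from that
bound.

\section{Separating the models}\label{sec:separating}

\begin{definition}
  For a klt pair $(X,B)$, let $\cM=\cM(X,B)$ be the set of models $X'$
  such that $\varphi:X\dra X'$ is a birational contraction and
  $(X',\varphi_*B)$ is a pair with $(X,B)\ge(X',\varphi_*B)$.
\end{definition}

A member of $\cM$ always carries the boundary $\varphi_*B$, so we
shorten its log discrepancies to $A(v,X')$. It is klt, and its small
$\bQ$-factorializations belong to $\cM$. Replacing $X$ by a small
$\bQ$-factorialization does not change $\cM$. \emph{Throughout this
section $X$ is $\bQ$-factorial, and one of $\pm(K_X+B)$ is big.} We
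denote the big one by $L$.

We begin with a standard change of boundary, cf.\ \cite[\S3]{AHK}.

\begin{lemma}\label{lem:index}
  \begin{enumerate}
  \item There is an $r>0$ such that $rD$ is Cartier for every Weil
    divisor $D$ on a $\bQ$-factorial member of $\cM$.
  \item A given model is a small $\bQ$-factorialization of only
    finitely many members of $\cM$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose an effective divisor $G=L+P$ with $P$ an $\bR$-linear
  combination of principal divisors. For small $t>0$ the divisor
  $B^*=B+tG$ is big, the pair $(X,B^*)$ is klt, and
  $$K_X+B^*=(1\pm t)(K_X+B)+tP.$$
  This identity pushes forward to every $X'\in\cM$, and $P$ cancels
  when we compare pullbacks. Thus $(X,B^*)\ge(X',\varphi_*B^*)$, and
  Theorem~\ref{thm:hqz} gives (1).

  For (2), fix a $\bQ$-factorial $X''\in\cM$. The transform of $B^*$
  on $X''$ is a big klt boundary. So it is $\bR$-linearly equivalent
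  to $H+B^\flat$, with $H$ ample and $(X'',B^\flat)$ klt. Let
  $X''\to X'$ be a small morphism with $X'\in\cM$. Then
  $K_{X''}+B^\flat+H$ vanishes on the contracted face of the closed
  cone of curves, so $K_{X''}+B^\flat+\frac12H$ is negative on all of
  its extremal rays. By the Cone Theorem there are finitely many such
  rays. Hence there are finitely many possible faces, and the face
  determines $X'$.
\end{proof}

\begin{definition}
  Let $X'\in\cM$ be $\bQ$-factorial, with map $\varphi:X\dra X'$. The
  \defn{displacement} of a valuation $v$ on $X'$ is the linear
  function
  $$\ell_{v,X'}(D)=v(\varphi_*D)-v(D)$$
  of an $\bR$-divisor $D$ on $X$.
\end{definition}

If $p,p'$ are the maps from a common resolution to $X,X'$, then this
number is the value of $v$ on the $p'$-exceptional divisor
$p'^*\varphi_*D-p^*D$. When $D\equiv0$ that divisor is numerically
trivial over $X'$, so it vanishes by the negativity lemma
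\cite[3.39]{KM}. Therefore $\ell_{v,X'}$ is a linear form on
$N^1(X)_\bR$. Directly from the definition,
\begin{align}
  \ell_{v,X'}(K_X+B)&=A(v,X)-A(v,X'),\label{eq:K}\\
  \ell_{v,X'}(D)&\ge -v(D)\quad\text{for } D\ge0.\label{eq:eff}
\end{align}

\begin{lemma}\label{lem:finite}
  There is a finite set $\Lambda$ of linear forms on $N^1(X)_\bR$ that
  contains $\ell_{v,X'}$ whenever $X'\in\cM$ is $\bQ$-factorial and
  either
  \begin{enumerate}
  \item $L=K_X+B$ and $A(v,X)\le n$, or
  \item $L=-(K_X+B)$ and $A(v,X')\le n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $\ell=\ell_{v,X'}$. We have $0<A(v,X)\le A(v,X')$. So in both
  cases $A(v,X)\le n$, and $\ell(L)\le n$ by \eqref{eq:K}.

  Let $D_1,\dots,D_\rho$ be Cartier divisors forming a basis of
  $N^1(X)_\bR$. Since $L$ is big, there are $t>0$ and effective
  divisors $G_k^\pm\equiv L\pm tD_k$. Take a constant $C$ as in
  Lemma~\ref{lem:basic} that works for all the $G_k^\pm$. By
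  \eqref{eq:eff},
  $$\ell(L)\pm t\,\ell(D_k)\ge -v(G_k^\pm)\ge -Cn,
  \quad\text{so}\quad |\ell(D_k)|\le (C+1)n/t.$$
  Neither $C$ nor $t$ depends on $v$ or $X'$. Finally,
  $r\,\ell(D_k)\in\bZ$ by Lemma~\ref{lem:index}(1).
\end{proof}

For each $\bQ$-factorial $X'\in\cM$ fix a very ample linear system on
$X'$. Let $\cH_{X'}$ be its birational transform on $X$, a linear
system without fixed components, and let $h_{X'}\in N^1(X)_\bR$ be its
class. The next lemma is a form of the familiar fact that different
models occupy different Mori chambers \cite{HK}. It adds that a
separating hyperplane comes from a valuation of small log discrepancy.

\begin{lemma}\label{lem:separate}
  Let $X_1,X_2\in\cM$ be $\bQ$-factorial, and suppose that
  $X_2\dra X_1$ is not a morphism. Then there is a valuation $v$ with
  $A(v,X_2)\le n$ such that $\lambda=\ell_{v,X_2}-\ell_{v,X_1}$
  satisfies
  $$\lambda(h_{X_1})>0\ge\lambda(h_{X_2}).$$
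\end{lemma}
\begin{proof}
  Let $\varphi_i:X\dra X_i$ be the two maps. The linear system
  $\varphi_{2*}\cH_{X_1}$ defines $X_2\dra X_1$, so some closed point
  $x\in X_2$ lies on all of its members. By Theorem~\ref{thm:landi}
  there is a $v$ with center $x$ and $A(v,X_2)\le n$. For any divisor
  $G$ on $X$,
  $$\lambda(G)=v(\varphi_{2*}G)-v(\varphi_{1*}G).$$
  For a general $G\in\cH_{X_1}$ the first term is positive by the
  choice of $x$. The second is zero, because $\varphi_{1*}\cH_{X_1}$
  is free. For a general $G\in\cH_{X_2}$ the first term is zero for
  the same reason, while $v(\varphi_{1*}G)\ge0$.
\end{proof}

\begin{theorem}\label{thm:big}
  Let $(X,B)$ be a projective klt pair.
  \begin{enumerate}
  \item If $K_X+B$ is big then $\cM(X,B)$ is finite.
  \item If $-(K_X+B)$ is big then the strictly decreasing chains in
    $\cM(X,B)$ have bounded length, and every $K$-equivalence class in
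    $\cM(X,B)$ is finite.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\Lambda'$ be the finite set of differences of elements of
  $\Lambda$. To a $\bQ$-factorial $X'\in\cM$ attach the subset
  $$s(X')=\{\lambda\in\Lambda'\mid\lambda(h_{X'})>0\}.$$
  There are at most $N=2^{\#\Lambda'}$ such subsets. Let $X_1\ne X_2$
  be $\bQ$-factorial members of~$\cM$.

  (1) We can number them so that $X_2\dra X_1$ is not a morphism. The
  valuation of Lemma~\ref{lem:separate} has
  $A(v,X)\le A(v,X_2)\le n$. Hence $\lambda\in\Lambda'$ by
  Lemma~\ref{lem:finite}(1), and $s(X_1)\ne s(X_2)$. So $\cM$ has at
  most $N$ $\bQ$-factorial members, and it is finite by
  Lemma~\ref{lem:index}(2).

  (2) Suppose that $X_1\ge X_2$. Consider first the case when
  $X_2\dra X_1$ is a morphism. Every prime divisor $E$ on $X_2$ is a
  divisor on $X$, and
  $$A(E,X_2)=A(E,X)\le A(E,X_1)\le A(E,X_2).$$
  So the morphism is crepant, and $X_2\ge X_1$ as well. Its inverse is
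  not a morphism, and we exchange the two indices.

  We may thus assume that $X_1\ge X_2$ and that
  Lemma~\ref{lem:separate} applies. Now
  $A(v,X_1)\le A(v,X_2)\le n$, so $\lambda\in\Lambda'$ by
  Lemma~\ref{lem:finite}(2), and again $s(X_1)\ne s(X_2)$. It follows
  that a set of pairwise comparable $\bQ$-factorial members of $\cM$
  has at most $N$ elements. Both claims follow by passing to small
  $\bQ$-factorializations, using Lemma~\ref{lem:index}(2) for the
  second.
\end{proof}

\section{Counting on threefolds}\label{sec:counting}

Without bigness a $K$-equivalence class may be infinite, so we count
valuations instead of models. \emph{In this section $n=3$.} A flip
raises all log discrepancies over the flipped curves. A general
$K$-inequality has no flipped curves, and we first find a substitute.
The argument is close to Kawamata's analysis of $K$-equivalent
threefolds in \cite[\S4]{Ka02}.

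\begin{lemma}\label{lem:curve}
  Let $(X,B)>(X',B')$ be three-dimensional pairs. Assume that $X$ and
  $X'$ are isomorphic in codimension one and that $B'$ is the
  transform of $B$. Then there is a curve $C\subset X'$ such that
  $A(v,X,B)<A(v,X',B')$ for every valuation $v$ with center $C$.
\end{lemma}
\begin{proof}
  Let $W$ be the normalization of the graph, with projections $p,p'$
  to $X,X'$. No curve on $W$ is contracted by both. The divisor
  $$\Delta=p^*(K_X+B)-p'^*(K_{X'}+B')$$
  is effective, nonzero and $p$-exceptional, and
  $v(\Delta)=A(v,X',B')-A(v,X,B)$. By the negativity lemma some curve
  $\Gamma$ contracted by $p$ has $\Delta\cdot\Gamma<0$. Its image
  $C=p'(\Gamma)$ is a curve with $(K_{X'}+B')\cdot C>0$. Consequently,
  \emph{every} curve that is contracted by $p$ and maps onto $C$ is
  negative on $\Delta$, and so lies in $\Supp\Delta$.

  Let $T$ be an irreducible component of $p'^{-1}(C)$ that dominates
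  $C$. It suffices to show that $T\subset\Supp\Delta$. If $\dim T=1$
  then the fibre over the generic point of $C$ has an isolated point.
  By Zariski's Main Theorem $p'$ is an isomorphism there, so
  $T=\Gamma$.

  If $\dim T=2$ then $T$ is a $p'$-exceptional divisor. It is also
  $p$-exceptional, because $X$ and $X'$ have the same prime divisors.
  So $T$ is covered by curves contracted by $p$. None of them is
  contracted by $p'$, hence each maps onto $C$ and lies in
  $\Supp\Delta$.
\end{proof}

To exploit this we use the difficulty of \cite[\S2]{AHK}, with the
linear weight of Shokurov \cite{Sh04}. We express it through an open
subset, which makes it easy to compare two varieties, and we include
the proofs. The valuations $v_{Z,k}$ below are the echos of
\cite[1.4, 1.5]{AHK}.

Let $Z$ be a curve on a surface $D$ in a threefold, with the surface
and the threefold smooth at the generic point of $Z$. Fix regular
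parameters $x_1,x_2$ there, with $D=(x_1=0)$. For $k\ge1$ let
$v_{Z,k}$ be the monomial valuation with weights $(k,1)$.

\begin{lemma}\label{lem:echo}
  Let $U$ be a smooth threefold and
  $\Theta=\sum b_jD_j-\sum a_lF_l$ a divisor with simple normal
  crossing support, where $0<b_j<1$, $a_l\ge0$, and the $D_j$ are
  disjoint. Let $v$ have a center $Z$ of codimension $\ge2$ on $U$,
  and assume $A(v,U,\Theta)<2$. Then $Z$ is a curve on some $D_j$, and
  $v=v_{Z,k}$ with $k(1-b_j)<1$.
\end{lemma}
\begin{proof}
  Take regular parameters $x_1,\dots,x_c$ at the generic point of $Z$.
  If $Z\subset D_j$, let $x_1$ define $D_j$ and put $b=b_j$. Otherwise
  put $b=0$. Recall that $A(v,U,0)\ge\sum v(x_i)$, with equality only
  if $v$ is monomial in the $x_i$ \cite[\S5]{JM}. We have
  $$2>A(v,U,\Theta)\ge\big(A(v,U,0)-v(x_1)\big)+(1-b)\,v(x_1).$$
  The bracket is an integer which is at least
  $v(x_2)+\dots+v(x_c)\ge1$. So it equals $1$, whence $c=2$,
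  $v(x_2)=1$, and $v$ is monomial. Also $(1-b)v(x_1)<1$, which forces
  $b>0$.
\end{proof}

Let $(Y,B=\sum b_jD_j)$, with all $b_j>0$, be a \defn{terminal pair}.
By this we mean that it is $\bQ$-factorial and klt, and that all
exceptional divisors have log discrepancy $>1$. In particular $Y$ has
isolated singularities. Put
$$w(v)=\max\big(2-A(v,Y,B),0\big),\qquad
W_j=\sum_{k\ge1}\max\big(1-k(1-b_j),0\big).$$
Call an open set $V\subset Y$ \defn{admissible} if it is smooth,
$\dim(Y\setminus V)\le1$, and the surfaces $D_j\cap V$ are smooth and
disjoint.

For a smooth surface $S^\circ$ with a smooth projective
compactification $S$, set
$$e(S^\circ)=\rho(S)-\#\{\text{irreducible curves in }S\setminus S^\circ\}.$$
Blowing up a point of $S\setminus S^\circ$ adds one to both terms, so
$e(S^\circ)$ is independent of $S$.

\begin{definition}
  The \defn{difficulty} of $(Y,B)$ is
  $$\delta(Y,B)=\sum_{v\text{ with no center on }V}w(v)
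  +\sum_jW_j\,e(D_j\cap V),$$
  where $V$ is any admissible open set.
\end{definition}

\begin{lemma}\label{lem:defined}
  The first sum has finitely many nonzero terms, and $\delta(Y,B)$
  does not depend on $V$.
\end{lemma}
\begin{proof}
  Take a log resolution $U\to Y$ on which the transforms of the $D_j$
  are disjoint. Since the pair is terminal, Lemma~\ref{lem:echo}
  applies to its crepant pullback. A valuation contributing to the sum
  is therefore either an exceptional divisor on $U$, or one of
  finitely many $v_{Z,k}$, where $Z$ is a curve on the transform of
  some $D_j$ lying over $Y\setminus V$. There are finitely many such
  curves.

  It remains to compare admissible sets $V'\subset V$. By
  Lemma~\ref{lem:echo} applied to $V$, the new terms of the first sum
  come from the $v_{Z,k}$ with $Z$ a curve in
  $(D_j\cap V)\setminus V'$. Their log discrepancies are $1+k(1-b_j)$.
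  So each such curve adds $W_j$ to the first sum, and it lowers
  $e(D_j\cap V)$ by one.
\end{proof}

\begin{lemma}\label{lem:nonneg}
  $\delta(Y,B)\ge0$.
\end{lemma}
\begin{proof}
  For a curve $Z\subset Y\setminus V$, let $n_j(Z)$ be the number of
  curves over $Z$ on the normalization of $D_j$. Compute
  $e(D_j\cap V)$ on a resolution of this normalization. The
  exceptional curves are numerically independent, so
  $e(D_j\cap V)\ge-\sum_Zn_j(Z)$. It is thus enough to prove, for each
  $Z$, that
  $$\sum_{v\text{ with center }Z}w(v)\ \ge\ \sum_jn_j(Z)\,W_j.$$

  Let $m_j$ be the multiplicity of $D_j$ along $Z$, so that
  $m_j\ge n_j(Z)$. The blowup of $Z$ has log discrepancy
  $2-\sum m_jb_j>1$. Its weight $\sum m_jb_j$ covers the terms with
  $k=1$ on the right.

  Terms with $k\ge2$ occur only if $Z\subset D_j$ and $b_j>1/2$. As
  $\sum m_jb_j<1$, there is at most one such $j$, and it has $m_j=1$.
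  For this $D_j$ we have $A(v_{Z,k},Y,B)\le1+k(1-b_j)$, so
  $w(v_{Z,k})$ covers the $k$-th term.
\end{proof}

\begin{lemma}\label{lem:drop}
  Let $(Y,B)>(Y',B')$ be terminal pairs which are isomorphic in
  codimension one, with $B'$ the transform of $B$. Then there is a
  valuation $v$ with $A(v,Y,B)<A(v,Y',B')\le2$ and
  $$\delta(Y,B)-\delta(Y',B')\ge A(v,Y',B')-A(v,Y,B).$$
\end{lemma}
\begin{proof}
  Compute both difficulties on a common admissible open set $V$. The
  terms $W_j\,e(D_j\cap V)$ agree, and so do the weights $w,w'$ of any
  valuation with a center on $V$. Hence
  $$\delta(Y,B)-\delta(Y',B')=\sum_v\big(w(v)-w'(v)\big),$$
  and every summand is nonnegative. Let $v$ be given by the blowup of
  the curve $C$ of Lemma~\ref{lem:curve}. Since $Y'$ is smooth at the
  generic point of $C$, we have $A(v,Y',B')\le2$. The summand for $v$
  is then $A(v,Y',B')-A(v,Y,B)>0$.
\end{proof}

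\section{The chain condition}\label{sec:chains}

\begin{theorem}\label{thm:dcc}
  Let
  $$(X_0,B_0)>(X_1,B_1)>(X_2,B_2)>\dots$$
  be a chain of projective klt pairs of dimension $n$, with
  coefficients in a DCC set. Assume that either
  \begin{enumerate}
  \item[(a)] for each $i$, one of the divisors $\pm(K_{X_i}+B_i)$ is
    big, or
  \item[(b)] $n=3$.
  \end{enumerate}
  Then the chain is finite.
\end{theorem}
\begin{proof}
  Suppose it is infinite. Both hypotheses are preserved by
  $K$-equivalence, so we may assume the conclusions of
  Lemma~\ref{lem:reduction}. In case (a) the $X_i$ then form an
  infinite strictly decreasing chain in $\cM(X_0,B_0)$, against
  Theorem~\ref{thm:big}.

  Consider case (b), and write $A_i(v)=A(v,X_i,B_i)$. By
  Lemma~\ref{lem:basic} there is an $\epsilon>0$ such that $A_0$ takes
  no value in $(0,\epsilon)\cup(1,1+\epsilon)$. The same holds for
  every $A_i$, because $A_i\ge A_0$ and the set $\cP=\{A_i\le1\}$ is
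  constant. The number of elements of $\cP$ that are exceptional over
  $X_i$ is constant too, and so are the coefficients of $B_i$. By
  Theorem~\ref{thm:hlz}, the values of all the $A_i$ in $[0,2]$ form a
  finite set. Let $\gamma>0$ be a lower bound for the gaps between its
  elements.

  There are finitely many $v$ with $A_0(v)<1$, and for each of them
  the nondecreasing sequence $A_i(v)\le1$ is eventually constant. So
  for $i\gg0$ the terminalizations $(Y_i,B_{Y_i})$ have the same prime
  divisors and the same boundary. By Lemma~\ref{lem:drop} their
  difficulty falls by at least $\gamma$ at each step. This contradicts
  Lemma~\ref{lem:nonneg}.
\end{proof}

For canonical threefolds the length can be bounded explicitly. When
$X$ is smooth and the chain is a minimal model program, such a bound
is due to Cascini and Zhang \cite[Lemma~3.1]{CZ}.

\begin{theorem}\label{thm:length}
  Let $X$ be a projective canonical threefold with terminalization
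  $Y$, and let $d(Y)$ be the number of valuations with
  $1<A(v,Y,0)<2$. Then every chain $(X,0)=(X_0,0)>\dots>(X_m,0)$ has
  $$m\le 2\rho(Y)-2+d(Y).$$
  In particular, $m\le2\rho(X)-2$ if $X$ is smooth.
\end{theorem}
\begin{proof}
  The number $d(Y)$ is Shokurov's original difficulty \cite{Sh85}. By
  Lemma~\ref{lem:echo} it is finite, and it is zero for smooth $Y$.
  All the $X_i$ are canonical, so their terminalizations $Y_i$ have no
  boundary. We show that $2\rho(Y_i)+d(Y_i)$ drops at each step.

  If $Y_i\dra Y_{i+1}$ contracts $k$ divisors, then $\rho$ falls by
  $k$ and $d$ rises by at most $k$. This settles the case $k\ge1$. If
  $k=0$, the blowup of the curve of Lemma~\ref{lem:curve} has log
  discrepancy $2$ on $Y_{i+1}$, and log discrepancy in $(1,2)$ on
  $Y_i$. So $d$ drops.
\end{proof}

\begin{example}
  Theorem~\ref{thm:dcc} fails for plt pairs. Let $\sigma_m$ be the
  negative section of the ruled surface $\bF_m$, $m\ge1$. Blowing up a
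  point of $\sigma_m$ is crepant for $(\bF_m,\sigma_m)$. The transform
  of the fibre through that point is a $(-1)$-curve disjoint from the
  boundary, and contracting it gives
  $(\bF_m,\sigma_m)>(\bF_{m+1},\sigma_{m+1})$. In this infinite chain
  every $-(K_{\bF_m}+\sigma_m)$ is ample. Its product with
  $\mathbb P^1$ is a three-dimensional example.
\end{example}

\section{Applications}\label{sec:applications}

\begin{corollary}\label{cor:gt}
  Let $X$ be a projective variety of general type with canonical
  singularities. There are only finitely many $\bQ$-Gorenstein models
  $X'$ with $(X,0)\ge(X',0)$.
\end{corollary}
\begin{proof}
  Let $Y$ be a terminalization of $X$. A prime divisor on $X'$ belongs
  to $\cP(X',0)\subset\cP(X,0)$, so it is a divisor on $Y$. Thus
  $X'\in\cM(Y,0)$, and Theorem~\ref{thm:big}(1) applies.
\end{proof}

\begin{corollary}\label{cor:class}
  Let $(X,B)$ be a projective klt pair such that $K_X+B$ or $-(K_X+B)$
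  is big. Only finitely many pairs are $K$-equivalent to $(X,B)$.
\end{corollary}
\begin{proof}
  Let $(Y,B_Y)$ be a terminalization, and let $(X',B')$ be
  $K$-equivalent to it. As before, $Y\dra X'$ is a birational
  contraction. Equality of log discrepancies shows that $B'$ is the
  pushforward of $B_Y$. So $X'$ lies in the $K$-equivalence class of
  $Y$ in $\cM(Y,B_Y)$, which is finite by Theorem~\ref{thm:big}.
\end{proof}

A \defn{Fourier--Mukai partner} of a smooth projective variety $X$ is
a smooth projective variety whose bounded derived category of coherent
sheaves is equivalent to that of $X$, as a $\bC$-linear triangulated
category.

\begin{theorem}\label{thm:FM}
  Let $X$ be a smooth complex projective variety such that $K_X$ or
  $-K_X$ is big. Then $X$ has finitely many Fourier--Mukai partners up
  to isomorphism.
\end{theorem}
\begin{proof}
  Let $X'$ be a partner. Under our assumption, Kawamata
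  (\cite{Ka02}, see \cite[Thm.~2.4]{Ka17}) proved that there are a
  smooth projective variety $U$ and birational morphisms $p:U\to X$,
  $p':U\to X'$ with $p^*K_X\sim p'^*K_{X'}$. Use them to regard $X'$
  as a model of the function field of $X$. The effective divisors
  $K_{U/X}$ and $K_{U/X'}$ are linearly equivalent. The first is
  $p$-exceptional, so it does not move, and the two are equal. Hence
  $(X',0)$ is $K$-equivalent to $(X,0)$, and we conclude by
  Corollary~\ref{cor:class}.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:FM} does not depend on
  Theorems~\ref{thm:landi}--\ref{thm:hlz}. For smooth models one can
  take $r=1$ in Lemma~\ref{lem:finite}, and the blowup of the point
  $x$ in Lemma~\ref{lem:separate}.
\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[AHK07]{AHK} V.~Alexeev, C.~Hacon, and Y.~Kawamata,
  \emph{Termination of (many) 4-dimensional log flips}, Invent. Math.
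  \textbf{168} (2007), 433--448.

\bibitem[Amp26]{Amp} \emph{Termination and finiteness of log canonical
  MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[BG18]{BG} V.~Batyrev and G.~Gagliardi, \emph{On the algebraic
  stringy Euler number}, Proc. Amer. Math. Soc. \textbf{146} (2018),
  29--41.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, and
  J.~McKernan, \emph{Existence of minimal models for varieties of log
  general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CZ14]{CZ} P.~Cascini and D.-Q.~Zhang, \emph{Effective finite
  generation for adjoint rings}, Ann. Inst. Fourier \textbf{64} (2014),
  127--144.

\bibitem[HLZ25]{HLZ} J.~Han, J.~Liu, and Z.~Zhuang, \emph{Effective
  termination of general type MMPs in dimension at most five},
  arXiv:2509.01501.

\bibitem[HQZ25]{HQZ} J.~Han, L.~Qi, and Z.~Zhuang, \emph{Boundedness in
  general type MMP}, preprint, 2025.

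\bibitem[Has26]{Has} K.~Hashizume, \emph{Full termination of MMP for klt
  pairs with big boundaries}, arXiv:2609.33679.

\bibitem[HK00]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT},
  Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[JM12]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations
  and asymptotic invariants for sequences of ideals}, Ann. Inst.
  Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Kaw02]{Ka02} Y.~Kawamata, \emph{$D$-equivalence and
  $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[Kaw17]{Ka17} Y.~Kawamata, \emph{Birational geometry and derived
  categories}, arXiv:1710.07370.

\bibitem[K+92]{FA} J.~Koll\'ar et al., \emph{Flips and abundance for
  algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
  algebraic varieties}, Cambridge University Press, 1998.

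\bibitem[Lan26]{Lan} A.~Landi, \emph{Minimal log discrepancies are lower
  semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Les15]{Les} J.~Lesieutre, \emph{Derived-equivalent rational
  threefolds}, Int. Math. Res. Not. (2015), 6011--6020.

\bibitem[OAI26]{OAI} OpenAI, \emph{Termination for projective log
  canonical fourfolds with rational boundary}, preprint, 2026,
  github.com/openai/math.

\bibitem[Sho85]{Sh85} V.~V.~Shokurov, \emph{A nonvanishing theorem},
  Izv. Akad. Nauk SSSR Ser. Mat. \textbf{49} (1985), 635--651.

\bibitem[Sho96]{Sh96} V.~V.~Shokurov, \emph{3-fold log models}, J. Math.
  Sci. \textbf{81} (1996), 2667--2699.

\bibitem[Sho04]{Sh04} V.~V.~Shokurov, \emph{Letters of a bi-rationalist.
  V. Minimal log discrepancies and termination of log flips}, Proc.
  Steklov Inst. Math. \textbf{246} (2004), 315--336.

\bibitem[Wan98]{Wang} C.-L.~Wang, \emph{On the topology of birational
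  minimal models}, J. Differential Geom. \textbf{50} (1998), 129--146.

\bibitem[ZZ26]{ZZ} N.~Zhang and S.~Zhang, \emph{Counterexamples to the
  inequality part of the DK conjecture in every dimension at least
  three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
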